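\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\mm}{\mathbb M}
\newcommand{\pp}{\mathbb P}
\newcommand{\z}{\zeta}
\newcommand{\s}{\sigma}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\boldsymbol m}
\newcommand{\Sch}{\mathfrak S_\Phi}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Range}{\operatorname{Range}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\clos}{\operatorname{clos}}
\newcommand{\re}{\operatorname{Re}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{$\blacksquare$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

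\begin{document}

\title{\bf Very badly approximable matrix functions beyond admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peller and Treil characterized the very badly approximable matrix functions $\Phi$ that are admissible, i.e., for which the essential norm of the Hankel operator $H_\Phi$ lies below all nonzero superoptimal singular values. We replace their condition by a strictly weaker one. For an arbitrary bounded $\Phi$, the new condition holds if and only if $\Phi\oplus c\bar z$ is very badly approximable for every $c>0$, and it implies that zero is the only superoptimal approximant of $\Phi$.

We also show that both conditions are equivalent to very bad approximability under a closed range hypothesis. This covers the admissible case and every $\Phi$ whose Toeplitz operator is Fredholm.

Finally, we prove that the set of all very badly approximable functions of size at least $12\times12$ is not a Souslin set. Thus no criterion of the Peller--Treil type can describe it.
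\end{abstract}

\maketitle

\section{\bf Introduction}

The distance from a nonzero continuous function $u$ on the unit circle $\T$ to $H^\infty$ equals $\|u\|_\infty$ exactly when $|u|$ is constant and the winding number of $u$ is negative (\cite{AAK1}, \cite{Po}). In terms of Toeplitz operators, the condition on the winding number can be written in two ways:
$$
\Ker T_u\ne\{0\}\qquad\mbox{or}\qquad\Ker T_{\bar z\bar u}=\{0\}.
$$
For discontinuous functions of constant modulus the second condition is weaker than the first, and it is the second that governs uniqueness of best approximation (see \cite{G}, Ch.~IV, \S5). Peller and Treil \cite{PT2} found the matrix form of the first condition. In this paper we find the matrix form of the second one, and we determine how far such criteria can reach.

\medskip

{\bf 1.1. Very badly approximable matrix functions.}
Let $s_0(A)\ge s_1(A)\ge\cdots$ be the singular values of a matrix $A$, followed by zeros. For a bounded function $\Phi$ with values in the space $\mm_{m,n}$ of $m\times n$ matrices, put
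$$
\tau_j(\Phi)=\esssup_{\z\in\T}s_j(\Phi(\z)),\qquad\tau(\Phi)=(\tau_0(\Phi),\tau_1(\Phi),\dots).
$$
A {\it superoptimal approximant} of $\Phi$ is a function $F\in H^\infty(\mm_{m,n})$ for which $\tau(\Phi-F)$ is lexicographically smallest. The terms of this smallest sequence are the {\it superoptimal singular values} of $\Phi$. If $F=0$ is a superoptimal approximant, $\Phi$ is {\it very badly approximable}. If the essential norm $\|H_\Phi\|_{\rm e}$ is smaller than every nonzero superoptimal singular value, $\Phi$ is {\it admissible}. Continuous functions are admissible.

For $\s>0$, let $\Sch^{(\s)}(\z)$ be the spectral subspace of $\Phi(\z)^*\Phi(\z)$ that corresponds to $[\s^2,\infty)$. We call it a {\it Schmidt subspace}.

\medskip

{\bf 1.2. Earlier results.}
Peller and Young \cite{PY} proved that a function with entries in $H^\infty+C$ has exactly one superoptimal approximant, and this was extended to admissible functions in \cite{PT1}. These papers and \cite{AP} describe very badly approximable functions by means of factorizations. They also give two necessary conditions in the admissible case (we keep the labels of \cite{PT2}):

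\begin{enumerate}
\item[(C1)] $s_j(\Phi(\z))=\tau_j(\Phi)$ {\it almost everywhere, for all} $j$;
\item[(C2)] $\Phi^*a=0$ {\it for all $a\in\Ker T_{\bar z\Phi^*}$, and the same is true for} $\Phi^{\rm t}$.
\end{enumerate}

These conditions are not sufficient, even if the Schmidt subspaces are assumed to depend analytically on $\z$, which is condition (C3) of \cite{PT2}. The main result of \cite{PT2} (Theorem 4.1 there) involves the following condition:

\begin{enumerate}
\item[(C4)] {\it for every $\s>0$ there are finitely many functions in $\Ker T_\Phi$ whose values span $\Sch^{(\s)}(\z)$ almost everywhere.}
\end{enumerate}

It has two halves. First, an admissible very badly approximable function satisfies (C4). Second, any function that satisfies (C4) has zero as its only superoptimal approximant.

In \cite{PT3} the criterion was carried over to admissible operator functions. Later work deals with dual extremal functions (\cite{P2}, \cite{C}), approximation in $L^p$ (\cite{BNP}), and algorithms (\cite{CLY}, which includes a survey). To our knowledge, all existing descriptions of very badly approximable matrix functions assume admissibility. As Condori points out in \cite{C}, this assumption is hard to verify for discontinuous functions.

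\medskip

{\bf 1.3. The results of this paper.}
We introduce the following condition:

\begin{enumerate}
\item[(C5)] {\it for every $\s>0$, if $a\in H^2(\C^m)$, $b\in H^2(\C^n)$, and $\Phi^*a-\bar b\perp\Sch^{(\s)}$ almost everywhere, then $\Phi^*a\perp\Sch^{(\s)}$ almost everywhere.}
\end{enumerate}

When $\Sch^{(\s)}=\C^n$, this is the first half of (C2). So (C5) imposes the Peller--Young condition on each Schmidt subspace separately. In \S3 we show that (C4) implies (C1) and (C5), and we interpret (C5) in terms of a weighted Nehari problem.

The main result is Theorem \ref{main}. It makes no assumption on $H_\Phi$ and says that
$$
\mbox{(C1) and (C5)}\iff\Phi\oplus c\bar z\ \mbox{ is very badly approximable for all }c>0,
$$
and that in this case zero is the only superoptimal approximant of $\Phi$. This improves the second half of the Peller--Treil theorem. Among sufficient conditions that are preserved by direct sums, as (C4) is, no further improvement is possible (Corollary \ref{max}).

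Theorem \ref{closed} improves the first half. It replaces admissibility by a closed range hypothesis that does not involve superoptimal singular values. In particular, if $T_\Phi$ is Fredholm, then very bad approximability is equivalent to (C4), and also to the pair (C1), (C5). The last criterion appears to be new even for continuous functions. Theorems \ref{main} and \ref{closed} are proved for operator functions as well.

The examples in \S5 show that both improvements are strict. There we also exhibit a $2\times2$ function that has no superoptimal approximant.

Not every very badly approximable function satisfies (C1) and (C5), so one may ask for a variant of (C4) that describes all of them. In \S6 we prove that for $m,n\ge12$ there is none: very bad approximability is not equivalent to the existence of any countable family of functions subject to Borel conditions (Theorem \ref{souslin}). We do not know the smallest size for which this happens.

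\medskip

{\bf 1.4. Notation.}
We write $\m$ for normalized Lebesgue measure on $\T$ and $z$ for the function $\z\mapsto\z$. The orthogonal projections onto $H^2$ and $H^2_-=L^2\ominus H^2$ are $\pp_+$ and $\pp_-$, and $T_\Phi f=\pp_+\Phi f$, $H_\Phi f=\pp_-\Phi f$ for $f\in H^2(\C^n)$. A bar denotes entrywise conjugation, $A^{\rm t}$ is the transpose of $A$, and $A\oplus B$ is a block diagonal matrix. Pointwise relations between functions on $\T$ are understood almost everywhere.

\section{\bf Preliminaries}

We use two known results. The first one follows from the operator Nehari theorem by writing $W=O^*O$ with $O^{\pm1}\in H^\infty$; see \cite{T} and \cite{PT2}, \S5. It also holds for operator functions.

\medskip

{\bf Theorem A.} {\it Let $\Phi\in L^\infty(\mm_{m,n})$ and $W\in L^\infty(\mm_{n,n})$, where $W\ge\delta I$ for some $\delta>0$. If $\|H_\Phi f\|^2\le(Wf,f)$ for all $f\in H^2(\C^n)$, then $(\Phi-F)^*(\Phi-F)\le W$ for some $F\in H^\infty(\mm_{m,n})$.}

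\medskip

The second result, due to Hurewicz, is needed only in \S6. A subset of a Polish space $X$ is a {\it Souslin} (or analytic) set if it is the projection of a Borel subset of $X\times Y$ for some Polish space $Y$. Borel sets are Souslin, and so are preimages of Souslin sets under Borel maps. For these facts and Theorem B see \cite{K}, \S\S14, 27, 33.

\medskip

{\bf Theorem B.} {\it Let $\mathcal K$ be the space of nonempty compact subsets of $\{0,1\}^\N$ with the Hausdorff metric, and let $Q$ be the set of sequences with finitely many ones. Then $\{A\in\mathcal K:A\subset Q\}$ is not a Souslin set.}

\medskip

{\bf Operator functions.} In \S\S2--4 we allow $m$ and $n$ to be infinite. Then $\C^\infty=\ell^2$, $\mm_{m,n}$ consists of bounded operators, and $s_j(A)$ is the distance from $A$ to the operators of rank at most $j$. In this case we assume that
\begin{equation}\label{fin}
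\mbox{each nonzero term of $\tau(\Phi)$ occurs only finitely many times},
\end{equation}
and in (C4) and (C5) we take $\s>\tau_\infty$, where $\tau_\infty=\lim_j\tau_j(\Phi)$. For finite matrices \eqref{fin} is automatic and $\tau_\infty=0$. We shall see that every admissible very badly approximable operator function satisfies \eqref{fin}.

For a scalar $w$ we have, with the convention $s_{-1}=\infty$,
\begin{equation}\label{sum}
s_j(A\oplus w)=\max\big\{s_j(A),\,\min\{|w|,s_{j-1}(A)\}\big\}.
\end{equation}

\begin{lem}\label{peel}
Let $e_0,\dots,e_{r-1}$ be orthonormal vectors such that $\|Ae_j\|\ge s_j(A)$ for $j<r$. Then $A^*Ae_j=s_j(A)^2e_j$ for $j<r$, and the restriction of $A$ to $\{e_0,\dots,e_{r-1}\}^\perp$ has singular values $s_r(A),s_{r+1}(A),\dots$.
\end{lem}

\Pf Since $A$ attains its norm at $e_0$, we have $A^*Ae_0=s_0(A)^2e_0$. Hence $A^*A=s_0(A)^2\oplus A_1^*A_1$, where $A_1=A|e_0^\perp$, and $s_j(A_1)=s_{j+1}(A)$ by \eqref{sum}. Now repeat the argument with $A_1$. \bl

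{\bf Levels.} Fix $\Phi$ and write $\tau_j=\tau_j(\Phi)$. Let $\s_0>\s_1>\cdots$ be the distinct nonzero terms of $\tau(\Phi)$; we call them the {\it levels}. Let $r_k$ be the number of indices $j$ with $\tau_j\ge\s_k$, and let $P_k(\z)$ be the orthogonal projection onto $\Sch^{(\s_k)}(\z)$. Put $r_{-1}=0$ and $P_{-1}=0$.

Clearly, $\rank P_k\le r_k$. We call $\s_k$ {\it full} if $\rank P_k=r_k$ almost everywhere or, equivalently, if $s_j(\Phi)=\s_k$ for $r_{k-1}\le j<r_k$. Thus (C1) means that all levels are full. Under (C1), every nonzero Schmidt subspace with $\s>\tau_\infty$ is the range of some $P_k$.

As in \cite{T} and \cite{PT2}, we use the weights
$$
W_k=\Phi^*\Phi P_k+\s_k^2(I-P_k).
$$
They decrease as $k$ increases, and $W_k\ge\Phi^*\Phi$. If $\s_0,\dots,\s_{k-1}$ are full, then $\Phi^*\Phi\le\s_k^2I$ on $\Ker P_{k-1}$, and so
\begin{equation}\label{W}
W_k=\Phi^*\Phi P_{k-1}+\s_k^2(I-P_{k-1}).
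\end{equation}
If $\s_k$ is full, then
\begin{equation}\label{gap}
W_k-\Phi^*\Phi\ge\gamma_k(I-P_k),\quad\mbox{where}\quad\gamma_k=\s_k^2-\tau_{r_k}^2>0.
\end{equation}

\begin{lem}\label{split}
Let $\s_0,\dots,\s_k$ be full. Suppose that $\Psi P_k=\Phi P_k$ and $\tau_j(\Psi)\le\tau_j$ for $j<r_k$. Then $s_j(\Psi)=\tau_j$ for $j<r_k$, $\Psi^*\Psi P_k=\Phi^*\Phi P_k$, and $\Psi|\Ker P_k$ has singular values $s_{r_k}(\Psi),s_{r_k+1}(\Psi),\dots$.
\end{lem}

\Pf Apply Lemma \ref{peel} to $\Psi(\z)$ and to orthonormal eigenvectors of $\Phi(\z)^*\Phi(\z)$ with eigenvalues $\tau_0^2,\dots,\tau_{r_k-1}^2$. \bl

\section{\bf A Kernel Condition on Schmidt Subspaces}

In this section we compare (C5) with (C4) and explain what (C5) says about approximation.

\begin{lem}\label{45}
Condition {\rm(C4)} implies {\rm(C1)} and {\rm(C5)}.
\end{lem}

\Pf A minor of a matrix function with entries in $H^2$ belongs to the Nevanlinna class, so it vanishes either identically or almost nowhere. Hence (C4) implies that $\dim\Sch^{(\s)}(\z)$ is constant. Thus for $\s>\tau_\infty$ each set $\{s_j(\Phi)\ge\s\}$ has measure $0$ or $1$, which gives (C1).

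Let $\Phi^*a-\bar b\perp\Sch^{(\s)}$, and let $f\in\Ker T_\Phi$ take values in $\Sch^{(\s)}$. Then
$$
b^{\rm t}f=(f,\bar b)_{\C^n}=(f,\Phi^*a)_{\C^n}=(\Phi f,a)_{\C^m}.
$$
The left-hand side is in $H^1$ and the right-hand side is in $\bar z\overline{H^1}$, so both vanish. Finitely many such $f$ span $\Sch^{(\s)}$, whence $\Phi^*a\perp\Sch^{(\s)}$. \bl

{\bf Remark.} It is shown in \cite{PT2}, \S3, that the function
$$
\Phi=\frac1{\sqrt2}\begin{pmatrix}\bar z&1\\-\bar z^2/2&\bar z/2\end{pmatrix}
$$
satisfies (C1)--(C3) and is not very badly approximable. Condition (C5) detects this with constant functions. Indeed, if $a=(1,0)^{\rm t}$ and $b=(0,\sqrt2)^{\rm t}$, then $\Phi^*a$ spans $\Sch^{(1)}$ and $\Phi^*a-\bar b\perp\Sch^{(1)}$.

\begin{thm}\label{rigid}
Let $\s_k$ be a full level. Then {\rm(C5)} holds for $\s=\s_k$ if and only if $FP_k=0$ for every $F\in H^\infty(\mm_{m,n})$ such that
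\begin{equation}\label{sol}
(\Phi-F)^*(\Phi-F)\le W_k.
\end{equation}
\end{thm}

For unitary-valued $\Phi$ this is a form of the classical uniqueness criterion for the Nehari problem. The proof adapts two classical devices to a subspace that need not be analytic: the coupling of Adamyan, Arov and Krein (\cite{AAK1}, \cite{AAK2}), and the use of a Herglotz integral to construct a second solution (cf.\ \cite{LR} and \cite{G}, Ch.~IV, \S5).

\medskip

\Pf We omit the index $k$. Suppose that (C5) holds for $\s=\s_k$ and that $\Psi=\Phi-F$ satisfies \eqref{sol}. Put $D=(W-\Phi^*\Phi)^{1/2}$, so that $PD=DP=0$. For $f\in L^2(\C^n)$ and $y\in L^2(\C^m)$, define elements of $L^2(\C^m)\oplus L^2(\C^n)$ by
$$
Xf=(\Phi f,Df),\qquad X'f=\big(\Psi f,(W-\Psi^*\Psi)^{1/2}f\big),\qquad Yy=(y,0).
$$
Then $\|Xf\|^2=\|X'f\|^2=(Wf,f)$. If $f\in H^2$ and $y\in H^2_-$, then $(\Phi f,y)=(\Psi f,y)$, and so $\|Xf+Yy\|=\|X'f+Yy\|$. Hence there is an isometry $V$ defined on $\clos(XH^2+YH^2_-)$ such that
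$$
V(Xf+Yy)=X'f+Yy,\qquad f\in H^2,\ y\in H^2_-.
$$
Let $\mathcal M=\clos(XzH^2+YH^2_-)$. If $x\in\mathcal M$, then $x$ and $\bar zx$ are in the domain of $V$, and $V\bar zx=\bar zVx$.

Take $v\in L^2(\C^n)$ with $Pv=v$. We claim that $Xv\in\mathcal M$. Indeed, let $(a,g)\perp\mathcal M$. Then $a\in H^2$ and $\Phi^*a+Dg\perp zH^2$, that is, $\Phi^*a+Dg=\bar b$ with $b\in H^2$. Thus $P(\Phi^*a-\bar b)=0$, and (C5) gives $P\Phi^*a=0$. Therefore $(a,g)$ is orthogonal to $Xv=(\Phi v,0)$, which proves the claim.

Put $x=Xv$. The claim applies to $z^Nv$ for every $N\in\Z$. Hence $z^Nx\in\mathcal M$ and $Vz^Nx=z^NVx$ for all $N\in\Z$. For $f\in H^2$ and $y\in H^2_-$ we obtain
$$
\big(Vx,z^N(X'f+Yy)\big)=\big(V\bar z^Nx,V(Xf+Yy)\big)=\big(x,z^N(Xf+Yy)\big).
$$
Since $\bigcup_Nz^NH^2$ and $\bigcup_Nz^NH^2_-$ are dense in $L^2$,
$$
(Vx,Yy)=(x,Yy)\quad\mbox{and}\quad(Vx,X'f)=(x,Xf)\qquad\mbox{for all }y,f\in L^2.
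$$
With $y=\Phi v$ the first identity reads $(Vx,x)=\|x\|^2$, so $Vx=x$. With $f=v$ the second one then reads $(x,X'v)=\|x\|^2$. As $\|X'v\|=\|x\|$, it follows that $X'v=Xv$. Hence $\Psi v=\Phi v$, and so $FP=0$.

Conversely, suppose that (C5) fails for $\s=\s_k$. Choose $a,b\in H^2$ such that $e=\Phi^*a-\bar b$ satisfies $Pe=0$, while $P\Phi^*a\ne0$ on a set of positive measure. With $\gamma$ from \eqref{gap}, consider the integrable function
$$
\rho=1+\|a\|_{\C^m}^2+\|b\|_{\C^n}^2+\gamma^{-1}\|e\|_{\C^n}^2,
$$
and define $h$ in the unit disk by
$$
\frac1{h(\lambda)}=\int_\T\frac{\z+\lambda}{\z-\lambda}\,\rho(\z)\,d\m(\z).
$$
Then $h\in H^\infty$, and on $\T$ we have $0<|h|\le1/\rho$ and $\re h=\rho|h|^2$. The function $F=hab^{\rm t}$ has entries in $H^1$ and is bounded on $\T$, so $F\in H^\infty(\mm_{m,n})$. Moreover, $FP=ha(P\bar b)^*=ha(P\Phi^*a)^*$ is nonzero wherever $P\Phi^*a\ne0$.

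It remains to check \eqref{sol}. Fix a point of $\T$ and a vector $\xi\in\C^n$, and put $\ell=b^{\rm t}\xi$. Then $(\Phi\xi,a)=\ell+((I-P)\xi,e)$, and so
\begin{align*}
\|(\Phi-F)\xi\|^2&\le\|\Phi\xi\|^2-2|\ell|^2\re h+2|h\ell|\,\|e\|\,\|(I-P)\xi\|+|h\ell|^2\|a\|^2\\
&\le\|\Phi\xi\|^2+\gamma\|(I-P)\xi\|^2-|\ell|^2\big(2\re h-\rho|h|^2\big)\le(W\xi,\xi)
\end{align*}
by \eqref{gap}. \bl

\section{\bf Very Badly Approximable Matrix Functions}

We can now prove the main result.

\begin{thm}\label{main}
For $\Phi\in L^\infty(\mm_{m,n})$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\Phi$ satisfies {\rm(C1)} and {\rm(C5)};
\item[(ii)] if $j\ge0$, $F\in H^\infty(\mm_{m,n})$, and $\tau_i(\Phi-F)\le\tau_i(\Phi)$ for all $i\le j$, then $s_j(\Phi-F)=\tau_j(\Phi)$ almost everywhere;
\item[(iii)] $\Phi\oplus c\bar z$ is very badly approximable for every $c>0$.
\end{enumerate}
These conditions imply that $\Phi$ is very badly approximable. If $\tau_\infty=0$, in particular for finite matrices, they also imply that zero is the only superoptimal approximant of $\Phi$.
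\end{thm}

{\bf Remark 1.} Very bad approximability means that the assumption in (ii) implies $\tau_j(\Phi-F)=\tau_j(\Phi)$. Thus (ii) implies very bad approximability. It says in addition that $s_j$ cannot be lowered even on a set of positive measure.

\medskip

{\bf Proof of Theorem \ref{main}.} (i)$\Rightarrow$(ii). Let $\Psi=\Phi-F$. We show by induction on $k$ that
\begin{equation}\label{ind}
\tau_i(\Psi)\le\tau_i\ \mbox{ for all }i<r_k\quad\Longrightarrow\quad FP_k=0.
\end{equation}
For $k=-1$ there is nothing to prove. If $FP_{k-1}=0$, then Lemma \ref{split}, the inequality $s_{r_{k-1}}(\Psi)\le\s_k$, and \eqref{W} give $\Psi^*\Psi\le W_k$. Hence $FP_k=0$ by Theorem \ref{rigid}.

Assertion (ii) is trivial if $\tau_j=0$. Otherwise $r_{k-1}\le j<r_k$ for some $k$. Since $\tau_i(\Psi)\le\tau_j(\Psi)\le\s_k$ for $j\le i<r_k$, we may apply \eqref{ind}, and Lemma \ref{split} gives $s_j(\Psi)=\tau_j$.

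This also proves uniqueness. Indeed, if $F$ is superoptimal, then $\tau(\Psi)=\tau(\Phi)$. So for every $k$ we have $FP_k=0$ and, by Lemma \ref{split},
$$
\|F\|\le\|\Phi(I-P_k)\|+\|\Psi(I-P_k)\|\le2\tau_{r_k}.
$$
If $\tau_\infty=0$, it follows that $F=0$.

\smallskip

(i)$\Rightarrow$(iii). The function $c\bar z$ satisfies (i), because $zH^2\cap\overline{H^2}=\{0\}$. The Schmidt subspaces of a direct sum are the direct sums of the Schmidt subspaces, so $\Phi\oplus c\bar z$ satisfies (i). Therefore it satisfies (ii) and is very badly approximable.

\smallskip

Suppose now that (i) fails. We show that (ii) and (iii) both fail. Let $k$ be the smallest index such that either $\s_k$ is not full or (C5) fails for $\s=\s_k$. Put $r=r_k$. We claim that there is $\Psi\in\Phi+H^\infty(\mm_{m,n})$ such that
\begin{equation}\label{drop}
\begin{gathered}
\tau_j(\Psi)\le\tau_j\ \mbox{ for }j<r,\qquad\tau_r(\Psi)<\s_k,\\
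s_{r-1}(\Psi)<\s_k\ \mbox{ on a set of positive measure.}
\end{gathered}
\end{equation}

If $\s_k$ is not full, take $\Psi=\Phi$. Otherwise Theorem \ref{rigid} provides a solution $F$ of \eqref{sol} with $FP_k\not\equiv0$. We have $FP_{k-1}=0$: for $k>0$ this follows from the same theorem, since $W_k\le W_{k-1}$. Put $\Psi=\Phi-\delta F$, where $\delta\in(0,1)$ is so small that $\tau_r+\delta\|F\|_\infty<\s_k$. Then $\tau_r(\Psi)<\s_k$, and by \eqref{gap},
\begin{equation}\label{conv}
\begin{aligned}
\Psi^*\Psi&=(1-\delta)\Phi^*\Phi+\delta(\Phi-F)^*(\Phi-F)-\delta(1-\delta)F^*F\\
&\le W_k-(1-\delta)\gamma_k(I-P_k)-\delta(1-\delta)F^*F.
\end{aligned}
\end{equation}
In particular $\Psi^*\Psi\le W_k$, and so $\tau_j(\Psi)\le\tau_j$ for $j<r$.

Consider a point at which $s_{r-1}(\Psi)=\s_k$. By Lemma \ref{split} and the inequality $s_r(\Psi)<\s_k$, the eigenspace of $\Psi^*\Psi$ for the eigenvalue $\s_k^2$ lies in $\Ker P_{k-1}$ and has dimension $r_k-r_{k-1}$. On $\Ker P_{k-1}$ we have $W_k=\s_k^2I$, so \eqref{conv} shows that $I-P_k$ and $F$ vanish on this eigenspace. Comparing dimensions, we see that it equals $\Range(P_k-P_{k-1})$. Hence $FP_k=0$ at this point. Since $FP_k\not\equiv0$, the claim follows.

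Clearly, \eqref{drop} violates (ii) with $j=r-1$. To disprove (iii), choose a number $\s'$ and a set $E\subset\T$ such that
$$
\max\{\tau_r,\tau_r(\Psi)\}<\s'<\s_k,\qquad0<\m(E)<1,\qquad s_{r-1}(\Psi)\le\s'\ \mbox{ on }E.
$$
Let $h$ be the outer function with $|h|=\s_k$ on $E$, $|h|=\s'$ off $E$, and $h(0)>0$. Then $c=h(0)$ lies in $(\s',\s_k)$, and $\Psi\oplus\bar zh$ differs from $\Phi\oplus c\bar z$ by a bounded analytic function. By \eqref{sum},
$$
\tau_j(\Psi\oplus\bar zh)\le\tau_j=\tau_j(\Phi\oplus c\bar z)\quad\mbox{for }j<r,
$$
while
$$
\tau_r(\Psi\oplus\bar zh)\le\s'<c=\tau_r(\Phi\oplus c\bar z).
$$
Thus $\Phi\oplus c\bar z$ is not very badly approximable. \bl

\begin{cor}\label{max}
Consider the classes of very badly approximable finite matrix functions that contain all functions $c\bar z$, $c>0$, and are closed under direct sums. There is a largest such class, and it consists of the functions that satisfy {\rm(C1)} and {\rm(C5)}.
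\end{cor}

\Pf The functions satisfying (C1) and (C5) form such a class, and every member of such a class satisfies (iii). \bl

We turn to necessity. For each level $\s_k$, consider the nonnegative operator
$$
\Delta_k=T_{W_k}-H_\Phi^*H_\Phi=T_\Phi^*T_\Phi+T_{W_k-\Phi^*\Phi}
$$
on $H^2(\C^n)$.

\begin{thm}\label{closed}
Let $\Phi\in L^\infty(\mm_{m,n})$ and suppose that every $\Delta_k$ has closed range. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\Phi$ is very badly approximable;
\item[(ii)] $\Phi$ satisfies {\rm(C4)};
\item[(iii)] $\Phi$ satisfies {\rm(C1)} and {\rm(C5)}.
\end{enumerate}
\end{thm}

The proof is a short form of the weight pinching argument of \cite{T} and \cite{PT2}, \S5. It does not presuppose (C1), and it allows $\Ker\Delta_k$ to be infinite-dimensional.

\medskip

\Pf By Lemma \ref{45} and Theorem \ref{main}, only (i)$\Rightarrow$(ii) needs proof. The second formula for $\Delta_k$ shows that
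$$
\Ker\Delta_k=\{f\in\Ker T_\Phi:\ P_kf=f\}.
$$
These spaces increase with $k$. We prove by induction that $\s_k$ is full and that $\Range P_k$ is spanned by finitely many functions in $\Ker\Delta_k$. This gives (C4).

Let $f_1,\dots,f_d\in\Ker\Delta_k$ be a largest family whose values are linearly independent on a set of positive measure. Then $0\le d\le r_k$, and, as in the proof of Lemma \ref{45}, the values are independent almost everywhere. Let $\Pi(\z)$ be the orthogonal projection onto their span. By maximality, $\Pi f=f$ for all $f\in\Ker\Delta_k$. By the inductive hypothesis, $P_{k-1}\le\Pi\le P_k$.

Since $\Delta_k$ has closed range, there is $\e\in(0,\s_k^2)$ such that
$$
(\Delta_kf,f)\ge\e\dist(f,\Ker\Delta_k)^2\ge\e\|(I-\Pi)f\|^2,\qquad f\in H^2(\C^n).
$$
Hence Theorem A applies to the weight $W=W_k-\e(I-\Pi)$ and gives $\Psi\in\Phi+H^\infty(\mm_{m,n})$ with $\Psi^*\Psi\le W$. By \eqref{W},
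$$
W=\Phi^*\Phi P_{k-1}+\s_k^2(\Pi-P_{k-1})+(\s_k^2-\e)(I-\Pi).
$$
Therefore $\tau_j(\Psi)\le\tau_j$ for $j<d$, and $\tau_d(\Psi)<\s_k$. If $d<r_k$, then $\tau_d=\s_k$, which contradicts (i). Thus $d=r_k$ and $\Pi=P_k$. \bl

\begin{cor}\label{fred}
The three statements of Theorem \ref{closed} are equivalent if $T_\Phi$ has closed range and finite-dimensional kernel. They are also equivalent if $\Phi$ is admissible.
\end{cor}

\Pf Since (ii)$\Rightarrow$(iii)$\Rightarrow$(i) always holds, we may assume (i). In the first case $\Delta_k\ge T_\Phi^*T_\Phi$. In the second case $\Delta_k\ge\s_k^2I-H_\Phi^*H_\Phi$, and $\|H_\Phi\|_{\rm e}<\s_k$ because $\s_k$ is a superoptimal singular value. In both cases the quadratic form of $\Delta_k$ is uniformly positive on a subspace of finite codimension, so $\Delta_k$ is Fredholm. \bl

{\bf Remark 2.} In both cases of Corollary \ref{fred}, a very badly approximable operator function automatically satisfies \eqref{fin}. Indeed, if $k$ were the first index with $r_k=\infty$, the proof of Theorem \ref{closed} would apply with $d\le\dim\Ker\Delta_k<\infty$ and give a contradiction. Thus our results cover the setting of \cite{PT3} as well as that of \cite{PT2}.

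\section{\bf Examples}

From now on all matrices are finite, and rows and columns are numbered from $0$.

\medskip

{\bf Example 1.} Let $\theta$ be an infinite Blaschke product and let $\Phi=\bar\theta\oplus\frac12\bar z$. Each $\Delta_k$ is the direct sum of the projection $T_\theta T_{\bar\theta}$ and a Fredholm operator, so Theorem \ref{closed} applies. Here $\|H_\Phi\|_{\rm e}=1$ equals the largest superoptimal singular value.

\medskip

{\bf Example 2.} Let $u(e^{it})=e^{-it/2}$, $0<t<2\pi$. If $uf=\bar z\bar g$ with $f,g\in H^2$, then $i(1-z)fg=|1-z|\,|g|^2$ is a nonnegative function in $H^1$, hence a constant. This constant is zero, since $(1-z)^{-1}\notin H^1$. Thus $\Ker T_u=\{0\}$ and (C4) fails. On the other hand, $\bar z\bar u=u$, so the same computation proves (C5).

\medskip

The remaining examples, and the construction in \S6, use a function that is rigid on an arc.

\begin{lem}\label{arc}
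For every arc $\Lambda\subset\T$ there is a unimodular function $\f$ on $\Lambda$ such that $f=0$ is the only function in $H^\infty$ with $|\f-f|\le1$ on $\Lambda$.
\end{lem}

\Pf Split $\Lambda$ into infinitely many arcs $E_l$ of measures $\delta_l>0$, with characteristic functions $\chi_l$. Choose $N_l$ so large that $\|\pp_+(\bar z^{N_l}\chi_l)\|_2\le\delta_le^{-1/\delta_l}$, and put $\f=\bar z^{N_l}$ on $E_l$. Suppose that $f\ne0$ and $|\f-f|\le1$ on $\Lambda$. Then $|f|^2\le2\re(z^{N_l}f)$ on $E_l$, so $\int_{E_l}|f|^2d\m\le2\|f\|_2\,\delta_le^{-1/\delta_l}$. By Jensen's inequality,
$$
\int_{E_l}\log|f|^2\,d\m\le\delta_l\log(2\|f\|_2)-1.
$$
Summing over $l$, we contradict the integrability of $\log|f|$. \bl

\begin{lem}\label{rows}
Let $\Lambda$ and $\f$ be as above, let $t_0\ge\dots\ge t_p>0$, and let $\Phi$ be a bounded matrix function equal to $\diag(t_0\f,\dots,t_p\f,\psi)$ on $\Lambda$. Suppose that $j\le p$, $F\in H^\infty$, and $\tau_i(\Phi-F)\le t_i$ for $i\le j$. Then the rows and columns of $F$ with indices $0,\dots,j$ vanish, and $\tau_i(\Phi-F)=t_i$ for $i\le j$.
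\end{lem}

\Pf Let $i\le j$ and suppose that the rows and columns with indices less than $i$ vanish. On $\Lambda$ we then have $\Phi-F=\diag(t_0\f,\dots,t_{i-1}\f)\oplus\Psi$, and $\|\Psi\|=s_i(\Phi-F)\le t_i$ by Lemma \ref{peel}. In particular $|t_i\f-F_{ii}|\le t_i$ on $\Lambda$, so $F_{ii}=0$. The corner entry of $\Psi$ now has modulus $t_i$. Hence $s_i(\Phi-F)=t_i$ on $\Lambda$, and the other entries in the $i$th row and column of $F$ vanish on $\Lambda$. Being analytic, they vanish identically. \bl

In the next three examples $0<\m(\Lambda)<1$.

\medskip

{\bf Example 3.} Let
$$
\Phi=\begin{pmatrix}\f&0\\0&\f/2\end{pmatrix}\ \mbox{ on }\Lambda,\qquad\Phi=\begin{pmatrix}0&1\\1/2&0\end{pmatrix}\ \mbox{ off }\Lambda.
$$
If $\|\Phi-F\|_\infty\le1$, then $F=\diag(0,f)$ by Lemma \ref{rows}. Looking at the last column off $\Lambda$, we get $f=0$. So $\Phi$ satisfies (ii) of Theorem \ref{main}, and hence (C1) and (C5). However, $\Sch^{(1)}$ is one coordinate axis on $\Lambda$ and the other one off $\Lambda$, so no nonzero function in $H^2(\C^2)$ takes values in it. Thus (C1) and (C5) do not even imply that the Schmidt subspaces are analytic.

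\medskip

{\bf Example 4.} The scalar function equal to $\f$ on $\Lambda$ and to $0$ elsewhere is very badly approximable and violates (C1). By Theorem \ref{main}, a direct sum of two very badly approximable functions need not be very badly approximable.

\medskip

{\bf Example 5.} The function
$$
\Phi=\begin{pmatrix}\f&0\\0&\f/4\end{pmatrix}\ \mbox{ on }\Lambda,\qquad\Phi=\begin{pmatrix}0&1/2\\1/2&0\end{pmatrix}\ \mbox{ off }\Lambda
$$
has no superoptimal approximant. By Lemma \ref{rows}, its distance to $H^\infty$ is $1$, and every best approximant has the form $F=\diag(0,f)$. If such an $F$ satisfied $\tau_1(\Phi-F)\le1/4$, Lemma \ref{arc} would give $f=0$, whereas $\tau_1(\Phi)=1/2$. On the other hand, let $f$ be outer with $|f|=\e<3/4$ on $\Lambda$ and $|f|=3/4$ off $\Lambda$. Off $\Lambda$ the singular values of $\Phi-F$ are $1$ and $1/4$. Hence $F$ is a best approximant and $\tau_1(\Phi-F)\le1/4+\e$. The infimum $1/4$ is therefore not attained.

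\section{\bf The Set of All Very Badly Approximable Functions}

The closed unit ball $\mathcal B_{m,n}$ of $L^\infty(\mm_{m,n})$ is a Polish space in the metric of $L^2$.

\begin{thm}\label{souslin}
If $m,n\ge12$, then the very badly approximable functions in $\mathcal B_{m,n}$ do not form a Souslin set. In particular, they do not form a Borel set.
\end{thm}

{\bf Remark.} In other words, there is no criterion of the form ``$\Phi$ is very badly approximable if and only if $(\Phi,y)\in B$ for some $y\in Y$'', with $Y$ Polish and $B$ Borel. Condition (C4) has this form, since it suffices to take rational $\s$. So does any Borel condition on auxiliary sequences of $H^2$ functions, such as approximate maximizing vectors, or on the factors in a factorization of $\Phi$.

\medskip

The proof uses the fact that bounds on singular values can confine one entry of a matrix to a prescribed nonconvex set. For $\omega=(\rho,q,r)\in[1,2]\times\T\times[0,1]$, put
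$$
K(\omega)=\{w\in\C:\ |w|=1,\ |w-1|\le\rho,\ |w-q|\ge r\}.
$$

\begin{lem}\label{gadget}
There are numbers $t_0\ge\dots\ge t_{10}=4$ and $12\times12$ matrices
$$
M_\omega(w)=M_\omega(0)+\diag(0,\dots,0,w),\qquad w\in\C,
$$
depending continuously on $\omega$, such that $s_{11}(M_\omega(w))=0$ for all $w$, and
$$
s_i(M_\omega(w))\le t_i\ \mbox{ for all }i\le10\quad\iff\quad w\in K(\omega).
$$
\end{lem}

\Pf Let $d_i=11-2i$ for $0\le i\le4$, and $\lambda_j=12-2j$ for $1\le j\le4$. Let $(p_j,q_j)$, $1\le j\le4$, be the pairs
$$
(1,0),\quad(\rho,1),\quad(-1,0),\quad(-r,q).
$$
The $4\times5$ Cauchy matrix $\{(\lambda_j^2-d_i^2)^{-1}\}$ has rank $4$. Its kernel contains the vector of residues of $\prod_j(t-\lambda_j^2)/\prod_i(t-d_i^2)$, and these residues are positive because the zeros and poles interlace. Using a fixed real right inverse, we solve the systems
$$
\sum_i\frac{\beta_i}{\lambda_j^2-d_i^2}=1-\frac{p_j}{\lambda_j},\qquad\sum_i\frac{d_i\alpha_i}{\lambda_j^2-d_i^2}=-q_j,\qquad1\le j\le4,
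$$
with real $\beta_i$ and complex $\alpha_i$ continuous in $\omega$. After adding to $(\beta_i)$ a fixed large multiple of the vector of residues, we have $\beta_i>|\alpha_i|$ for all $i$ and $\omega$. Define vectors in $\C^2$ by
$$
\xi_i=\beta_i^{-1/2}\Big(\alpha_i,\sqrt{\beta_i^2-|\alpha_i|^2}\Big)^{\rm t},\qquad\eta_i=(\beta_i^{1/2},0)^{\rm t}.
$$
Then $\|\xi_i\|^2=\|\eta_i\|^2=\beta_i$ and $\eta_i^*\xi_i=\alpha_i$. Stack them into $\xi,\eta\in\C^{10}$, let $D=d_0I_2\oplus\dots\oplus d_4I_2$, and put
$$
M=\begin{pmatrix}D&\xi\\\eta^*&w\end{pmatrix},\qquad M_\omega(w)=0\oplus M.
$$

The number of singular values of $M$ greater than $\lambda_j$ equals the number of negative eigenvalues of $\left(\begin{smallmatrix}\lambda_jI&M\\M^*&\lambda_jI\end{smallmatrix}\right)$. The principal submatrix $\left(\begin{smallmatrix}\lambda_jI&D\\D&\lambda_jI\end{smallmatrix}\right)$ is invertible and has $2j$ negative eigenvalues. With $R=(\lambda_j^2I-D^2)^{-1}$, its Schur complement is
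$$
\begin{pmatrix}\lambda_j(1-\eta^*R\eta)&w+\eta^*DR\xi\\\bar w+\xi^*DR\eta&\lambda_j(1-\xi^*R\xi)\end{pmatrix}=\begin{pmatrix}p_j&w-q_j\\\bar w-\bar q_j&p_j\end{pmatrix},
$$
which has eigenvalues $p_j\pm|w-q_j|$. Consequently,
$$
s_{2j}(M)\le\lambda_j\iff|w-q_j|\le p_j,\qquad s_{2j+1}(M)\le\lambda_j\iff|w-q_j|\ge-p_j.
$$
We use the first equivalence for $j=1,2$ and the second for $j=3,4$. It follows that $w\in K(\omega)$ if and only if $s_2(M)\le10$, $s_4(M)\le8$, $s_7(M)\le6$, and $s_9(M)\le4$. Choose $L\ge10$ such that $\|M\|\le L$ for all $\omega$ and all $|w|\le1$, and put
$$
(t_0,\dots,t_{10})=(L,L,10,10,8,8,8,6,6,4,4).
$$
These numbers have the required property. \bl

{\bf Proof of Theorem \ref{souslin}.} Adding zero rows and columns does not affect very bad approximability, since passing to a submatrix does not increase singular values. So we may assume that $m=n=12$. By Theorem B, it suffices to construct a Borel map $A\mapsto\Phi_A$ from $\mathcal K$ to $t_0\mathcal B_{12,12}$ such that $\Phi_A$ is very badly approximable if and only if $A\subset Q$.

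Fix open arcs $\Lambda$, $J$, $E$ with pairwise disjoint closures, and let $\f$ be the function on $\Lambda$ given by Lemma \ref{arc}.

\smallskip

{\it Step 1. A family of scalar functions.} For a real measure $\mu$ on $E$, put
$$
\mathcal H\mu(\lambda)=\int\frac{\z+\lambda}{\z-\lambda}\,d\mu(\z).
$$
This function is continuous and purely imaginary on $S=\clos(\Lambda\cup J)$. Let $\nu_0=\kappa\m|E$, where $\kappa>0$ is so small that $|\mathcal H\nu_0|\le1/4$ on $S$. Using Riemann sums, choose finitely supported positive measures $\nu_l$ on $E$, $l\ge1$, with the same mass as $\nu_0$ and such that $|\mathcal H(\nu_l-\nu_0)|\le4^{-l-1}$ on $S$.

For $x=(x_l)_{l\ge1}\in\{0,1\}^\N$, put $N_l=x_1+\dots+x_l$ and
$$
\mu_x=\nu_0+\sum_{l\ge1}x_l2^{-N_l}(\nu_l-\nu_0),\qquad g_x=\exp\Big(i\sum_{l\ge1}x_l4^{-l}-\mathcal H\mu_x\Big).
$$
If $x$ has $N\le\infty$ ones, then $\mu_x$ is the sum of $2^{-N}\nu_0$ and a nonnegative discrete measure. Hence $\|g_x\|_\infty\le1$, and
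\begin{equation}\label{inner}
g_x\mbox{ is inner if }x\notin Q,\qquad|g_x|<1\mbox{ on $E$ if }x\in Q.
\end{equation}

On $S$ we have $g_x=e^{iu_x}$, where
$$
u_x=i\mathcal H\nu_0+\sum_{l\ge1}x_l\big(4^{-l}+i2^{-N_l}\mathcal H(\nu_l-\nu_0)\big).
$$
The $l$th term of the series depends only on $x_1,\dots,x_l$, and if $x_l=1$ it lies between $\frac784^{-l}$ and $\frac984^{-l}$. Therefore
\begin{equation}\label{near}
|g_x-1|\le|u_x|\le5/8\quad\mbox{on }S.
\end{equation}
Moreover, if $x$ and $y$ first differ at the $l$th place, then $\frac124^{-l}\le|u_x-u_y|\le\frac324^{-l}$ everywhere on $S$.

Adjoin an isolated point $*$ to $\{0,1\}^\N$, and let $g_*$ be the constant $e^{i\pi/3}$, so that $|g_*-1|=1$. By the above estimates, the map $(\z,x)\mapsto(\z,g_x(\z))$ is continuous and injective on $\clos J\times(\{0,1\}^\N\cup\{*\})$. Thus for $A\in\mathcal K$ it is a homeomorphism of $\clos J\times(A\cup\{*\})$ onto a compact set $\Gamma_A\subset\T^2$.

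\smallskip

{\it Step 2. The function $\Phi_A$.} Enumerate the triples $(J_l,q_l,r_l)$ in which $J_l$ belongs to a countable base of open subarcs of $J$, $q_l$ is a root of unity, and $r_l\in(0,1]$ is rational. Call $l$ {\it free} for $A$ if $\Gamma_A$ does not meet $\clos J_l\times\{w:|w-q_l|\le r_l\}$.

Fix pairwise disjoint measurable sets $X_l\subset J$, each of which meets every subarc of $J$ in a set of positive measure. (To get them, successively choose disjoint nowhere dense compact sets of positive measure, one for each pair consisting of an index and a basic arc.) For $\z\notin\Lambda$ put
$$
\omega_A(\z)=\begin{cases}(1,q_l,r_l)&\mbox{if $\z\in X_l\cap J_l$ and $l$ is free for $A$},\\(1,1,0)&\mbox{at the other points of $J$},\\(2,1,0)&\mbox{if }\z\notin\Lambda\cup J.\end{cases}
$$
Note that $K(2,1,0)=\T$. With the notation of Lemma \ref{gadget}, define
$$
\Phi_A(\z)=\begin{cases}\diag\big(t_0\f(\z),\dots,t_{10}\f(\z),g_*-1\big),&\z\in\Lambda,\\M_{\omega_A(\z)}(g_*),&\z\notin\Lambda.\end{cases}
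$$
Since $g_*\in K(\omega_A(\z))$ for all $\z\notin\Lambda$, we have $\tau(\Phi_A)=(t_0,\dots,t_{10},1,0,\dots)$.

For each $l$, the set of those $A$ for which $l$ is free is open in $\mathcal K$. Furthermore, $\Phi_A$ depends continuously, in the norm of $L^2$, on the set of free indices regarded as a point of $\{0,1\}^\N$. Indeed, the functions $\Phi_A$ are uniformly bounded, and the index $l$ affects only their values on $X_l$. Hence $A\mapsto\Phi_A$ is a Borel map.

\smallskip

{\it Step 3. Reduction to a scalar problem.} We claim that $\Phi_A$ fails to be very badly approximable if and only if there is $g\in H^\infty$ such that
\begin{equation}\label{scalar}
g(\z)\in K(\omega_A(\z))\ \mbox{ for almost all }\z\notin\Lambda,\qquad\esssup_\Lambda|g-1|<1.
\end{equation}
Given such a $g$, put $F=\diag(0,\dots,0,g_*-g)$. By Lemma \ref{gadget}, $\tau_i(\Phi_A-F)=t_i$ for $i\le10$ and $\tau_{11}(\Phi_A-F)<1$.

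Conversely, suppose that $\tau(\Phi_A-F)$ is lexicographically smaller than $\tau(\Phi_A)$. By Lemma \ref{rows}, the first difference occurs at the index $11$, and $F=\diag(0,\dots,0,g_*-g)$ for some $g\in H^\infty$. Lemma \ref{gadget} gives the first condition in \eqref{scalar}. By Lemma \ref{peel}, $s_{11}(\Phi_A-F)=|g-1|$ on $\Lambda$, which gives the second.

\smallskip

{\it Step 4. Solution of the scalar problem.} If $x\in A\setminus Q$, then $g_x$ satisfies \eqref{scalar}, by \eqref{inner}, \eqref{near}, and the definition of free indices.

Conversely, let $g$ satisfy \eqref{scalar}. Almost everywhere on $J$ we have $|g|=1$ and $\re g\ge1/2$. By the Poisson formula, $\re g>1/4$ at all points of the disk that are sufficiently close to a given point of $J$. There $\log|g|$ is a bounded harmonic function whose boundary values vanish almost everywhere on $J$. By the reflection principle, $g$ extends analytically across $J$. In particular, $g$ is continuous on $J$.

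The graph of $g|J$ lies in $\Gamma_A$. Indeed, if $(\z_0,g(\z_0))\notin\Gamma_A$, there is a free index $l$ with $\z_0\in J_l$ and $|g(\z_0)-q_l|<r_l$. This inequality persists on a subarc of $J_l$. That subarc meets $X_l$ in a set of positive measure, contrary to \eqref{scalar}.

By Step 1, $g(\z)=g_{x(\z)}(\z)$ for a continuous map $x:J\to A\cup\{*\}$. Since $J$ is connected and $A\cup\{*\}$ is totally disconnected, $x$ is constant. Hence $g=g_x$ on $J$, and so in the whole disk. The second condition in \eqref{scalar} excludes $x=*$. The first one gives $|g|=1$ on $E$, so $x\in A\setminus Q$ by \eqref{inner}.

Thus $\Phi_A$ is very badly approximable if and only if $A\subset Q$. \bl

\end{document}
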